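\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Cyclic words, iterated sums, and reconstruction from subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-deck of a word is the multiset of its subsequences of length $k$, or equivalently the $k$-th level of its iterated-sums signature. A word of length $n$ is known to be determined by its $k$-deck for some $k=O(\sqrt n)$, but the proofs locate each letter by its distance from the start and so do not apply to words written on a circle. We prove that, for every $n$ and every alphabet, a cyclic word of length $n$ is determined by the multiset of its cyclic subsequences of length $O(n^{2/3}\log^8 n)$. Without multiplicities, a length of about $3n/4$ is known to be necessary. Our bound also holds up to reflection, and for any fixed number of cyclic words whose decks have been pooled. The proof constructs a linear combination of subsequence counts which singles out one rotation.
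\end{abstract}

\section{Introduction}
\subsection{Previous work}

Let $A$ be a finite alphabet. For words $w=w_0\cdots w_{n-1}$ and $u=u_0\cdots u_{k-1}$, the number of occurrences of $u$ as a subsequence of $w$ is the iterated sum
\begin{equation}
\binom{w}{u}:=\sum_{0\le i_0<\dots<i_{k-1}<n}\ \prod_{j=0}^{k-1}\one\{w_{i_j}=u_j\}.
\end{equation}
These numbers are the discrete counterpart of the iterated integrals of a path \cite{CFL,DET}. Those with $|u|=k$ form the \textbf{$k$-deck} of $w$. After normalisation, they give the law of the word read at the order statistics of a uniformly random set of $k$ positions.

Kalashnik \cite{Kalashnik} asked for the least $k=\kappa(n)$ such that the $k$-deck determines every binary word of length $n$; see also \cite{MMSSS,Scott}. Krasikov and Roditty \cite{KR} proved that $\kappa(n)=O(\sqrt n)$, using polynomials of Borwein, Erd\'elyi and K\'os \cite{BEK}. Dud\'ik and Schulman \cite{DS} proved that $\kappa(n)\ge\exp(c\sqrt{\log n})$ for some $c>0$ and all large $n$. A recent account is given in \cite{Angal}. The upper bound rests on a polynomial with a sharp peak at the first position where two words differ. Peak polynomials in several variables give the bound $O(n^{2/3})$ for matrices \cite{KLS} and $O(n^{d/(d+1)})$ for $d$-dimensional arrays \cite{ZZ}.

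A \textbf{cyclic word}, or necklace, is a word considered up to rotation. Its \textbf{cyclic $k$-deck} is the multiset of the $\binom nk$ cyclic words obtained by keeping $k$ of its $n$ letters. Subsequences of cyclic words have been studied in \cite{Leontev,PST,LPR}. Luchinin, Puzynina and Rao \cite{LPR} treated the version in which multiplicities are discarded, and showed that the threshold for binary necklaces is then $3n/4+O(1)$. For the version with multiplicities we have found no sublinear bound stated in the literature. The statistics used for linear words are the moments $\sum_i i^j\one\{w_i=a\}$. Summed over all rotations, they retain only the number of occurrences of each letter.

A related line of work recovers a binary necklace from its $r$-point correlations, in which the exact distances between the $r$ letters are recorded. Here $r=3$ suffices for prime $n$ \cite{RS}, $r=4$ for odd $n$ \cite{PebodyOdd}, and $r=6$ for all $n$ \cite{GM,Pebody}. The cyclic deck supplies moments of these correlations, which are functions of $r-1$ distances. Combining these theorems with the peak polynomials of \cite{KLS,ZZ} therefore leads to the exponents $2/3$, $3/4$ and $5/6$ respectively, up to logarithmic factors. We have not seen this recorded, but we regard it as the benchmark. The factorisation of $n$ also matters in the work of Narayanan and Ren on circular trace reconstruction \cite{NR}, whose worst-case bound is proved for $n$ a prime or a product of two primes.

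\subsection{Contributions}

We obtain the exponent $2/3$ for all lengths and all alphabets. This improves on the benchmark exponents $5/6$ for general lengths and $3/4$ for odd lengths, and matches the one for prime lengths. The method also handles several necklaces at once. The \textbf{pooled} cyclic $k$-deck of a multiset of cyclic words is the multiset union of their cyclic $k$-decks.

\begin{mainthm}[Reconstruction of cyclic words]
For every $N\ge1$ there is a constant $C_N$ with the following property. If $n\ge2$ and
\[
C_N\,n^{2/3}\log^8 n\le k\le n,
\]
then two multisets of at most $N$ cyclic words of length $n$, over any finite alphabet, are equal whenever they have the same pooled cyclic $k$-deck. In particular, a cyclic word is determined by its cyclic $k$-deck.
\end{mainthm}

The cyclic deck determines the sum, over all rotations, of any short subsequence count. It is therefore enough to find a combination of such counts which is close to the indicator function of a single rotation. Counts of length about $n^{2/3}$ can recognise a block of about $n^{1/3}$ consecutive letters, and can locate it on the circle to within about $n^{1/3}$ places. For aperiodic blocks, this resolution separates consecutive occurrences. It allows us to restrict attention to a cluster of rotations in which all such blocks occur at nearly the same places.

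The remaining difficulty is that a cluster may contain many rotations. On the cluster, however, the exact gaps between occurrences can be read off, and a rotation shifts them cyclically. Since the gaps are integers, most of their non-zero Fourier coefficients are at least $n^{-9}$ in modulus. This gives interpolation polynomials of polylogarithmic degree with controlled coefficients.

Several ingredients are borrowed. Aperiodic blocks were used as markers by Robson \cite{Robson} and Chase \cite{Chase}. Galois conjugation of Fourier coefficients is standard in the study of correlations \cite{GM,Pebody}, and gap sequences were used for sparse circular words in \cite{BVW}. Further credits accompany the individual lemmas.

Section \ref{sec:tools} develops the algebraic and analytic tools. Section \ref{sec:peak} proves the theorem, derives its analogue for words up to reflection, and gives a lower bound. We do not determine the true order of the threshold, and we do not reach the exponent $1/2$ known for linear words.

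\section{Subsequence counts and polynomial approximation}\label{sec:tools}

This section identifies a class of functions whose sums over rotations are visible in the cyclic deck, and then collects the three kinds of polynomial that we need. Positions in a word $w\in A^n$ are read in $\Z_n:=\Z/n\Z$, and $\sigma^iw:=w_iw_{i+1}\cdots w_{i+n-1}$. Logarithms are natural unless a base is shown.

\subsection{The algebra of subsequence counts}

\begin{definition}[Polynomial functions of a word]
Let $\cP_k$ be the real linear span of the functions $w\mapsto\binom wu$ with $|u|\le k$. The empty word gives the constant function $1$.
\end{definition}

\begin{lemma}[Products and weighted sums over rotations]\label{lem:algebra}
\leavevmode
\begin{itemize}
\item[(i)] If $f\in\cP_j$ and $g\in\cP_k$, then $fg\in\cP_{j+k}$.
\item[(ii)] If $f\in\cP_k$ and $\psi$ is a real polynomial of degree $D$, then the function $w\mapsto\sum_{i=0}^{n-1}\psi(i)f(\sigma^iw)$ on $A^n$ belongs to $\cP_{k+D+1}$.
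\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the infiltration product of \cite{CFL}. Group the pairs consisting of an occurrence of $u$ and an occurrence of $v$ according to the union of their positions. This gives $\binom wu\binom wv=\sum_{|z|\le|u|+|v|}c^z_{u,v}\binom wz$, with coefficients that depend neither on $w$ nor on its length.

For (ii), take $f=\binom{\cdot}{u}$ and write $w_{<i}=w_0\cdots w_{i-1}$ and $w_{\ge i}=w_i\cdots w_{n-1}$. Then
\[
\binom{\sigma^iw}{u}=\sum_{u=ba}\binom{w_{<i}}{a}\binom{w_{\ge i}}{b}.
\]
Since $i=\sum_{c\in A}\binom{w_{<i}}{c}$, part (i) expresses $\psi(i)\binom{w_{<i}}{a}$ as a fixed linear combination of terms $\binom{w_{<i}}{a'}$ with $|a'|\le|a|+D$. Finally, distinguishing whether or not the occurrence of $b$ uses position $i$, we have
\[
\sum_{i=0}^{n-1}\binom{w_{<i}}{a'}\binom{w_{\ge i}}{b}
=\one\{|b|\ge1\}\binom{w}{a'b}+\sum_{c\in A}\binom{w}{a'cb}.\qedhere
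\]
\end{proof}

\begin{lemma}[What the cyclic deck determines]\label{lem:deck}
Let $1\le k\le n$ and $f\in\cP_{k-1}$. For $x\in A^n$, the sum $\sum_{i=0}^{n-1}f(\sigma^ix)$ is a fixed linear function of the multiplicities in the cyclic $k$-deck of $x$.
\end{lemma}

\begin{proof}
Every set of $j\le k$ positions lies in $\binom{n-j}{k-j}$ sets of $k$ positions. Hence the cyclic $j$-deck is a linear function of the cyclic $k$-deck. For a word $u$ of length $1\le j\le k$, let $S_u(x)$ count the sets of $j$ positions with one distinguished element, such that reading cyclically from that element gives $u$. This is the multiplicity of $u$ in the cyclic $j$-deck times the number of rotations that fix $u$. If $1\le|u|\le k-1$, then
\[
\sum_{i=0}^{n-1}\binom{\sigma^ix}{u}=S_u(x)+\sum_{c\in A}S_{cu}(x).
\]
For the empty word, the same identity holds with the first term on the right omitted.
\end{proof}

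\subsection{Approximating prefixes and windows}

The next lemma combines prescribed zeros with a Chebyshev polynomial, a familiar device in discrete approximation \cite{KaLiSa}.

\begin{lemma}[Recognising a prefix]\label{lem:prefix}
Let $\ell\ge2$, and let $u$ be a word of length $L=2\ell+1\le n$. There is $J_u\in\cP_k$, with $k=O(\sqrt{n\ell}\log n)$, such that
\begin{equation}
\bigl|J_u(w)-\one\{w\text{ begins with }u\}\bigr|\le n^{-\ell}\qquad\text{for all }w\in A^n.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le z\le n-L$, let $E_z(w)$ count the occurrences of $u$ as a subsequence whose last position is $L-1+z$. Then $E_0$ is the indicator to be approximated, and $\sum_zE_z\le n^L$. Moreover,
\[
\sum_z\binom{n-L-z}{j}E_z(w)=\sum_{|v|=j}\binom{w}{uv}.
\]
It follows that $\sum_zq(z)E_z\in\cP_{L+\deg q}$ for every polynomial $q$. Let $T_D$ be the Chebyshev polynomial of degree $D=\lceil5\sqrt{n\ell}\log n\rceil$, and take
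\[
q(z)=\frac{T_D\bigl(1+2(\ell-z)/n\bigr)}{T_D(1+2\ell/n)}\prod_{j=1}^{\ell}\Bigl(1-\frac zj\Bigr).
\]
We have $q(0)=1$ and $q(1)=\dots=q(\ell)=0$. For $\ell\le z\le n$, the numerator has modulus at most $1$ and the product has modulus at most $n^\ell$. The denominator satisfies
\[
T_D(1+2\ell/n)\ge\tfrac12\bigl(1+2\sqrt{\ell/n}\bigr)^D\ge\tfrac12e^{D\sqrt{\ell/n}}\ge\tfrac12n^{5\ell}\ge n^{L+2\ell}.
\]
Thus $|q(z)|\le n^{-L-\ell}$ for the integers $1\le z\le n$, and $J_u:=\sum_zq(z)E_z$ is as required.
\end{proof}

\begin{lemma}[A polynomial window]\label{lem:window}
For $1\le r\le n$ and $0<\eta<1/2$, there is a polynomial $\theta_{r,\eta}$ of degree $O\bigl((n/r)\log(1/\eta)\bigr)$ which maps $[-2n,2n]$ into $[0,1]$ and satisfies
\[
\theta_{r,\eta}(s)\ge1-\eta\quad\text{for }|s|\le r,\qquad
\theta_{r,\eta}(s)\le\eta\quad\text{for }2r\le|s|\le2n.
\]
\end{lemma}

\begin{proof}
Consider the continuous function equal to $7/8$ for $|s|\le r$, equal to $1/8$ for $|s|\ge2r$, and affine in between. Its Lipschitz constant is at most $1/r$. By Jackson's theorem, some polynomial $p$ of degree $O(n/r)$ approximates it within $1/8$ on $[-2n,2n]$. Put $D=\lceil8\log(1/\eta)\rceil$ and
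\[
\theta_{r,\eta}=\sum_{j>D/2}\binom Djp^j(1-p)^{D-j}.
\]
This is a binomial tail probability, and both estimates follow from Hoeffding's inequality.
\end{proof}

\subsection{Interpolation on the cyclic shifts of an integer vector}

For a polynomial $P$ in several variables, write $\|P\|$ for the sum of the moduli of its coefficients. This norm is submultiplicative. We will evaluate polynomials at points which are only known approximately, so the norm matters as well as the degree.

\begin{proposition}[Interpolation with controlled coefficients]\label{prop:interpolation}
Let $n\ge2$ and $1\le M\le n$, and let $g,g^*\in\Z^M$ with $\sum_j|g_j|\le n$. There is a real polynomial $P$ in $M$ variables such that $P(g^*)=1$, such that $P$ vanishes at every cyclic shift of $g$ different from $g^*$, and such that
\begin{equation}
\deg P=O(\log^2n),\qquad\|P\|\le\exp\bigl(O(\log^3n)\bigr).
\end{equation}
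\end{proposition}

\begin{proof}
Write $e(t)=e^{2\pi it}$ and $\widehat h(\xi)=\sum_jh_je(-j\xi/M)$ for $\xi\in\Z_M$. Let $\Gamma$ be the subgroup of $\Z_M$ generated by the support of $\widehat g$, and put
\[
\Lambda=\{\xi\in\Z_M:|\widehat g(\xi)|\ge n^{-9}\}.
\]
The set $\Lambda$ is symmetric. We first show that every element of $\Gamma$ is a sum of at most $D:=\lceil7\log n\rceil\log_2n$ elements of $\Lambda$.

Suppose that $\widehat g$ is non-zero at some element of order $d>1$, and let $\Gamma_d$ be the subgroup of order $d$. The values of $\widehat g$ at the $\varphi(d)$ generators of $\Gamma_d$ are the images of a non-zero algebraic integer under the Galois group of the $d$-th cyclotomic field. The product of their moduli is therefore at least $1$, while each modulus is at most $n$. Consequently, the set $\Lambda_d$ of generators which lie in $\Lambda$ has at least $\frac9{10}\varphi(d)$ elements.

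Let $\nu$ be the probability measure on $\Gamma_d$ with mass $1/(2\varphi(d))$ at each point of $\Lambda_d$ and the remaining mass at $0$. Let $\chi$ be a character of $\Gamma_d$ of order $d'>1$. Its average over the generators is the normalised Ramanujan sum $\mu(d')/\varphi(d')$, where $\mu$ is the M\"obius function. This average is at most $1/2$. Hence
\[
\frac3{10}=\frac12-\frac2{10}\le\frac1{\varphi(d)}\sum_{\xi\in\Lambda_d}\bigl(1-\operatorname{Re}\chi(\xi)\bigr)\le2,
\]
and so $0\le\sum_\xi\nu(\xi)\chi(\xi)\le17/20$. For $t=\lceil7\log n\rceil$ we have $d\,(17/20)^t<1$, so the $t$-fold convolution of $\nu$ is positive everywhere by Fourier inversion. Thus every element of $\Gamma_d$ is a sum of at most $t$ elements of $\Lambda$. A strictly increasing chain of subgroups of $\Z_M$ has at most $\log_2n$ steps, so $\Gamma$ is a sum of at most $\log_2n$ of these groups $\Gamma_d$. The claim follows.

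For each $\gamma\in\Gamma$, fix a representation $\gamma=\sum_s\xi_{\gamma,s}$ with at most $D$ terms from $\Lambda$, and define
\[
Q_g(Z)=\operatorname{Re}\,\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\ \prod_s\frac{\widehat Z(\xi_{\gamma,s})}{\widehat g(\xi_{\gamma,s})},\qquad Z\in\mathbb R^M.
\]
Then $\deg Q_g\le D$ and $\|Q_g\|\le n^{10D}$. At the shift $(g_{j+a})_j$, the value of $Q_g$ is $|\Gamma|^{-1}\sum_{\gamma\in\Gamma}e(a\gamma/M)$. This is $1$ if the shift equals $g$, and $0$ otherwise.

Let $\mathcal S$ be the set of cyclic shifts of $g$, and construct $Q_h$ in this way for every $h\in\mathcal S$. If $g^*\in\mathcal S$, take $P=Q_{g^*}$. Suppose that $g^*\notin\mathcal S$. If $|\sum_hQ_h(g^*)|\le1/2$, take
\[
P=\frac{1-\sum_hQ_h}{1-\sum_hQ_h(g^*)}.
\]
Otherwise, $|Q_h(g^*)|\ge1/(2n)$ for some $h\in\mathcal S$. Choose $j$ with $h_j\ne g^*_j$, and take
\[
P(Z)=\frac{Q_h(Z)}{Q_h(g^*)}\cdot\frac{Z_j-h_j}{g^*_j-h_j}.
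\]
In all cases, $P$ has the required values, $\deg P\le D+1$ and $\|P\|\le2n(n+1)n^{10D}$.
\end{proof}

\section{Peak polynomials on rotation classes}\label{sec:peak}

We now build a polynomial function which singles out one word in a union of rotation classes. There are four steps.

\begin{enumerate}
\item Section \ref{sub:markers} introduces markers, which are blocks whose occurrences are far apart and which together determine the word.
\item Section \ref{sub:cluster} finds a cluster, defined by $O(\log n)$ inequalities, on which all markers occur at nearly the same positions.
\item Section \ref{sub:inside} separates the centre of the cluster from its other members, using the exact positions of the markers.
\item Section \ref{sub:main} combines these constructions and proves the main theorem.
\end{enumerate}

\subsection{Markers and their occurrences}\label{sub:markers}

\begin{assumptions}[Standing assumptions]\label{ass}
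Until the end of the proof of Proposition \ref{prop:peak}, we use the following conventions.
\begin{itemize}
\item[(i)] The set $\Omega\subset A^n$ is a non-empty union of at most $2N$ rotation classes. Implied constants depend only on $N$, and $n$ is sufficiently large in terms of $N$.
\item[(ii)] We put $\ell=\lceil n^{1/3}\rceil$ and $L=2\ell+1$.
\item[(iii)] A word $u$ of length $L$ has period $p\ge1$ if $u_i=u_{i+p}$ for $0\le i<L-p$. It is a \textbf{marker} if it has no period $p\le\ell$.
\item[(iv)] For a marker $u$ and $w\in A^n$, we put $X_u(w)=\{i\in\Z_n:\sigma^iw\text{ begins with }u\}$.
\end{itemize}
\end{assumptions}

The argument for part (ii) below is Robson's \cite{Robson}. Part (iii) prevents two markers from recurring with unrelated periods, which is the difficulty specific to composite $n$.

\begin{lemma}[Properties of markers]\label{lem:markers}
Let $w,w'\in A^n$.
\begin{itemize}
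\item[(i)] Distinct elements of $X_u(w)$ are at cyclic distance greater than $\ell$.
\item[(ii)] If $w$ and $w'$ have the same first $L$ letters, and $X_u(w)=X_u(w')$ for every marker $u$, then $w=w'$.
\item[(iii)] Let $u$ and $a$ be markers with $X_u(w)$ and $X_a(w)$ non-empty, and let $H_u$ and $H_a$ be the groups of translations of $\Z_n$ preserving these sets. If $H_u+H_a=p\Z_n$, where $p$ is a positive divisor of $n$, then $p>\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Two occurrences at distance $p\le\ell$ would give $u$ the period $p$, which proves (i).

For (ii), suppose that $w$ and $w'$ first differ at position $j\ge L$. Their blocks on the positions $j-2\ell,\dots,j$ are different, so by hypothesis neither is a marker. Let $p,q\le\ell$ be periods of the blocks in $w$ and $w'$ respectively. Then
\[
w_j=w_{j-p}=w'_{j-p}=w'_{j-p-q}=w_{j-p-q}=w_{j-q}=w'_{j-q}=w'_j,
\]
a contradiction.

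For (iii), suppose that $p\le\ell$. The difference set $X_u(w)-X_a(w)$ is non-empty and invariant under $p\Z_n$. It therefore contains $s$ and $s-p$ for some $0\le s<p$. Comparing overlapping occurrences gives $u_j=a_{j+s}$ and $u_j=a_{j+s-p}$ whenever the indices lie in $[0,L)$. For $0\le i<L-p$, the choice $j=i+p-s$ gives $a_{i+p}=a_i$. Thus $a$ has period $p$, a contradiction.
\end{proof}

\subsection{Localising to a cluster}\label{sub:cluster}

In a finite family of binary vectors, some member is distinguished from all the others by logarithmically many coordinates; see \cite{KLRS}. We need a real-valued form of this halving argument.

\begin{lemma}[Few functions control all functions]\label{lem:halving}
Let $\mathcal F$ be a family of real functions on a non-empty set $Y$ with $|Y|<2^m$, where $m$ is an integer, and let $\varepsilon>0$. There are $y^*\in Y$ and $F_1,\dots,F_r\in\mathcal F$, with $r<m$, such that every $y\in Y$ satisfying $|F_j(y)-F_j(y^*)|\le\varepsilon$ for all $j\le r$ also satisfies
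\[
|F(y)-F(y^*)|\le2m\varepsilon\qquad\text{for all }F\in\mathcal F.
\]
\end{lemma}

\begin{proof}
We construct points $y_r$ and functions $F_r$ such that
\[
B_r:=\{y\in Y:|F_j(y)-F_j(y_r)|\le(m-r)\varepsilon\text{ for all }j\le r\}
\]
contains $y_r$ and has at most $2^{-r}|Y|$ elements. This forces $r<m$, so the construction must stop. Start with any $y_0\in Y$.

If the conclusion fails for $y_r$ and $F_1,\dots,F_r$, there are $y'\in Y$ and $F_{r+1}\in\mathcal F$ with
\[
|F_j(y')-F_j(y_r)|\le\varepsilon\quad(j\le r),\qquad|F_{r+1}(y')-F_{r+1}(y_r)|>2m\varepsilon.
\]
The choices $y_{r+1}=y_r$ and $y_{r+1}=y'$ give two disjoint sets $B_{r+1}$, both contained in $B_r$. We keep the smaller one.
\end{proof}

Suppose for now that some marker $a$ occurs in a word of $\Omega$, and let $Y$ be the set of words in $\Omega$ which begin with $a$. For a marker $u$, an integer $0\le t<n$ and a polynomial $\psi$, define
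\begin{equation}\label{eq:W}
W_{u,t}[\psi](w):=\sum_{i=0}^{n-1}\ \sum_{c\in\{t-n,\,t,\,t+n\}}\psi(i-c)\,J_u(\sigma^iw).
\end{equation}
By Lemmas \ref{lem:algebra} and \ref{lem:prefix}, this function lies in $\cP_k$ with $k=\deg\psi+O(n^{2/3}\log n)$. The sum has $3n$ terms, all with $|i-c|\le2n$. By Lemma \ref{lem:markers}(i), the integers $i-c$ arising from positions $i\in X_u(w)$ are more than $\ell$ apart.

Put $F_{u,t}:=W_{u,t}[\theta_{\ell/8,\,n^{-2}}]$, which lies in $\cP_k$ with $k=O(n^{2/3}\log n)$. At most one term of \eqref{eq:W} has both $i\in X_u(w)$ and $|i-c|<\ell/4$. All the other terms contribute $O(1/n)$ in total. Hence, for every $w\in A^n$,
\begin{equation}\label{eq:features}
\begin{aligned}
&-\tfrac1{10}\le F_{u,t}(w)\le\tfrac{11}{10},\\
&F_{u,t}(w)\ge\tfrac9{10}\quad\text{if }t\in X_u(w),\\
&F_{u,t}(w)\le\tfrac1{10}\quad\text{if no element of }X_u(w)\text{ is within distance }\ell/4\text{ of }t.
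\end{aligned}
\end{equation}

\begin{definition}[The cluster]
Let $m=O(\log n)$ be the least integer with $2Nn<2^m$. Apply Lemma \ref{lem:halving} to $Y$ and the family of all $F_{u,t}$, with $\varepsilon=1/(4m)$. Call the resulting word $w^*$ and the resulting functions $F_1,\dots,F_r$. The \textbf{cluster} is
\[
\mathcal C:=\Bigl\{w\in Y:|F_j(w)-F_j(w^*)|\le\frac1{4m}\text{ for all }j\le r\Bigr\}.
\]
\end{definition}

For each marker $u$ with $M_u:=|X_u(w^*)|\ge1$, list the elements of $X_u(w^*)$ as $0\le t_{u,0}<\dots<t_{u,M_u-1}<n$.

\begin{proposition}[Displacements]\label{prop:displacements}
For $w\in\mathcal C$ and every marker $u$, there are unique integers $d_{u,j}(w)$ of modulus at most $\ell/4$ such that
\begin{equation}\label{eq:displacements}
X_u(w)=\{t_{u,j}+d_{u,j}(w):0\le j<M_u\}.
\end{equation}
The vector $d(w)=(d_{u,j}(w))_{u,j}$ is zero if and only if $w=w^*$. Moreover, there are functions $\widetilde d_{u,j}\in\cP_k$, with $k=O(n^{2/3}\log^5n)$, such that
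\begin{equation}\label{eq:approx}
|\widetilde d_{u,j}|\le n^3\quad\text{on }\Omega,\qquad
|\widetilde d_{u,j}-d_{u,j}|\le\exp\bigl(-\tfrac12\log^5n\bigr)\quad\text{on }\mathcal C.
\end{equation}
\end{proposition}

\begin{proof}
For $w\in\mathcal C$, Lemma \ref{lem:halving} gives $|F_{u,t}(w)-F_{u,t}(w^*)|\le1/2$ for all $u$ and $t$. By \eqref{eq:features}, each element of either of the sets $X_u(w)$ and $X_u(w^*)$ is within distance $\ell/4$ of an element of the other. That element is unique by Lemma \ref{lem:markers}(i), which proves \eqref{eq:displacements}. In particular, $X_u(w)$ is empty when $M_u=0$. Since $w$ and $w^*$ both begin with $a$, the second assertion follows from Lemma \ref{lem:markers}(ii).

Let $\eta=\exp(-\log^5n)$ and $\psi(s)=s\,\theta_{\ell/4,\eta}(s)$, and put $\widetilde d_{u,j}:=W_{u,t_{u,j}}[\psi]$. Each term of \eqref{eq:W} has modulus at most $4n$, which gives the first bound in \eqref{eq:approx}. Now let $w\in\mathcal C$. Replacing $J_u$ by the exact indicator changes the sum by at most $6n^{2-\ell}$. Among the terms with $i\in X_u(w)$, one has $i-c=d_{u,j}(w)$, and all the others have $|i-c|\ge3\ell/4$. Thus
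\[
|\widetilde d_{u,j}(w)-d_{u,j}(w)|\le6n^2(\eta+n^{-\ell}),
\]
which gives the second bound.
\end{proof}

\subsection{Separating the members of the cluster}\label{sub:inside}

For $w\in\mathcal C$ and $M_u\ge1$, define the \textbf{gap vector} $g_u(w)\in\Z^{M_u}$ by
\begin{equation}\label{eq:gaps}
g_u(w)_j:=t_{u,j+1}-t_{u,j}+d_{u,j+1}(w)-d_{u,j}(w),\qquad0\le j<M_u,
\end{equation}
where $t_{u,M_u}:=t_{u,0}+n$ and $d_{u,M_u}:=d_{u,0}$. The displacements are too small to change the cyclic order of the occurrences. The entries of $g_u(w)$ are therefore the successive gaps of $X_u(w)$, so they are positive and sum to $n$. If two members of $\mathcal C$ are rotations of each other, their gap vectors are cyclic shifts of each other.

\begin{lemma}[Few gap vectors identify a rotation]\label{lem:rigidity}
Let $\mathcal O$ be a rotation class which meets $\mathcal C$. There is a set $\cU$ of at most $1+\log_2n$ markers, all with $M_u\ge1$, such that $w\mapsto(g_u(w))_{u\in\cU}$ is injective on $\mathcal C\cap\mathcal O$.
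\end{lemma}

\begin{proof}
The group $H_u$ of translations preserving $X_u(w)$ is the same for all $w\in\mathcal O$, and it equals $\Z_n$ when $M_u=0$. Begin with $\cU=\{a\}$, and add markers as long as they reduce $\bigcap_{u\in\cU}H_u$. After at most $\log_2n$ additions, this intersection is contained in $H_u$ for every marker $u$.

Suppose that $w$ and $w'=\sigma^hw$ lie in $\mathcal C\cap\mathcal O$ and have the same gap vectors for $u\in\cU$. For such $u$, equation \eqref{eq:gaps} shows that $c_u:=d_{u,j}(w')-d_{u,j}(w)$ does not depend on $j$. We have $|c_u|\le\ell/2$ and
\[
X_u(w)+c_u=X_u(w')=X_u(w)-h,
\]
so $h+c_u\in H_u$. The words $w$, $w'$ and $w^*$ all begin with $a$. Hence $d_{a,0}(w)=d_{a,0}(w')=0$, which gives $c_a=0$ and $h\in H_a$.

It follows that $c_u\in H_u+H_a$ for every $u\in\cU$, and Lemma \ref{lem:markers}(iii) forces $c_u=0$. Thus $h\in H_u$ for all $u\in\cU$, and therefore for all markers $u$. Lemma \ref{lem:markers}(ii) now gives $w=w'$.
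\end{proof}

\begin{proposition}[An exact indicator on the cluster]\label{prop:R}
There is a real polynomial $R$, in variables $Z_{u,j}$ indexed like the displacements, such that
\begin{equation}
R(d(w))=\one\{w=w^*\}\quad\text{for }w\in\mathcal C,\qquad
\deg R=O(\log^3n),\qquad\|R\|\le\exp\bigl(O(\log^4n)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Fix a rotation class $\mathcal O$ which meets $\mathcal C$, a word $v\in\mathcal C\cap\mathcal O$, and the set $\cU$ of Lemma \ref{lem:rigidity}. For $u\in\cU$, apply Proposition \ref{prop:interpolation} with $g=g_u(v)$ and $g^*=g_u(w^*)$. The resulting polynomial $P_u$ satisfies $P_u(g_u(w^*))=1$ and
\[
P_u(g_u(w))=\one\{g_u(w)=g_u(w^*)\}\qquad\text{for }w\in\mathcal C\cap\mathcal O.
\]
By \eqref{eq:gaps}, each entry of a gap vector is an affine function of the displacements, of norm at most $n+2$. Substitute these affine functions into $\prod_{u\in\cU}P_u$. We obtain a polynomial $R_{\mathcal O}$ of degree $O(\log^3n)$ and norm at most $\exp(O(\log^4n))$, with $R_{\mathcal O}(0)=1$.

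By Lemma \ref{lem:rigidity}, there is at most one $w\in\mathcal C\cap\mathcal O$ with $R_{\mathcal O}(d(w))\ne0$. If such a word exists and is not $w^*$, choose $(u,j)$ for which the integer $d_{u,j}(w)$ is non-zero. Then multiply $R_{\mathcal O}$ by $1-Z_{u,j}/d_{u,j}(w)$, which has norm at most $2$.

Now $R_{\mathcal O}(0)=1$, and $R_{\mathcal O}(d(w))=0$ for all $w\in\mathcal C\cap\mathcal O$ other than $w^*$. Let $R$ be the product of these polynomials over the at most $2N$ classes which meet $\mathcal C$.
\end{proof}

\subsection{The reconstruction theorem}\label{sub:main}

Outside the cluster, $R(\widetilde d)$ may be very large. Its logarithm is only $O(\log^4n)$, however, so a cut-off of polylogarithmic degree in $F_1,\dots,F_r$ suppresses it.

\begin{proposition}[Existence of a peak]\label{prop:peak}
Under Assumptions \ref{ass}, there are $w^*\in\Omega$ and $f\in\cP_k$, with $k=O(n^{2/3}\log^8n)$, such that
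\begin{equation}\label{eq:peak}
\bigl|f(w)-\one\{w=w^*\}\bigr|\le n^{-2}\qquad\text{for all }w\in\Omega.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that no marker occurs in any word of $\Omega$. By Lemma \ref{lem:markers}(ii), the words of $\Omega$ are then distinguished by their first $L$ letters. We may take any $w^*\in\Omega$ and $f=J_u$, where $u$ is the prefix of $w^*$ of length $L$.

Otherwise, use the marker $a$, the word $w^*$ and the polynomial $R$ constructed above. Choose $B=O(\log^4n)$, with $B\ge0$, such that
\[
(1+\deg R)\,\|R\|\,n^{3\deg R}\le e^B.
\]
Applying \eqref{eq:approx} to each monomial of $R$ gives
\begin{equation}\label{eq:Rbounds}
|R(\widetilde d)|\le e^B\quad\text{on }\Omega,\qquad
|R(\widetilde d)-R(d)|\le e^{B-\frac12\log^5n}\le n^{-3}\quad\text{on }\mathcal C.
\end{equation}
Put $K=\lceil64m^3(B+3\log n)\rceil=O(\log^7n)$ and define
\[
\omega(w):=\Bigl(1-\frac1{4m}\sum_{j=1}^r\bigl(F_j(w)-F_j(w^*)\bigr)^2\Bigr)^K,\qquad
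f:=J_a\cdot\omega\cdot R(\widetilde d).
\]
Since $r<m$, the bounds \eqref{eq:features} give $0\le\omega\le1$ on $\Omega$. Also $\omega(w^*)=1$. We check \eqref{eq:peak} in three cases.
\begin{itemize}
\item[(i)] If $w\notin Y$, then $|f(w)|\le n^{-\ell}e^B\le n^{-2}$.
\item[(ii)] If $w\in Y\setminus\mathcal C$, then $\omega(w)\le\exp(-K/(64m^3))\le n^{-3}e^{-B}$. Hence $|f(w)|\le2n^{-3}$.
\item[(iii)] If $w\in\mathcal C$, then $R(\widetilde d(w))$ is within $n^{-3}$ of $\one\{w=w^*\}$, by \eqref{eq:Rbounds} and Proposition \ref{prop:R}. As $|J_a(w)-1|\le n^{-\ell}$, the value $f(w)$ is within $3n^{-3}$ of this indicator.
\end{itemize}
Finally, Lemma \ref{lem:algebra}(i) shows that $f\in\cP_k$ with
\[
k=(1+2K)\cdot O(n^{2/3}\log n)+\deg R\cdot O(n^{2/3}\log^5n)=O(n^{2/3}\log^8n).\qedhere
\]
\end{proof}

\begin{theorem}[Reconstruction of cyclic words]\label{thm:main}
For every $N\ge1$ there is a constant $C_N$ with the following property. If $n\ge2$ and
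\[
C_N\,n^{2/3}\log^8n\le k\le n,
\]
then two multisets of at most $N$ cyclic words of length $n$, over any finite alphabet, are equal whenever they have the same pooled cyclic $k$-deck. In particular, a cyclic word is determined by its cyclic $k$-deck.
\end{theorem}

\begin{proof}
Enlarging $C_N$ makes the hypothesis void for bounded $n$, so we may assume that $n$ is large. Suppose that two different multisets $\mathcal X$ and $\mathcal Y$ have the same pooled deck. After cancelling common members, no cyclic word belongs to both. Let $\Omega$ be the set of all rotations of the remaining words, and take $w^*$ and $f$ from Proposition \ref{prop:peak}. If $C_N$ is large enough, then $f\in\cP_{k-1}$, and Lemma \ref{lem:deck} gives
\[
\sum_{x\in\mathcal X}\sum_{i=0}^{n-1}f(\sigma^ix)=\sum_{y\in\mathcal Y}\sum_{i=0}^{n-1}f(\sigma^iy).
\]
By symmetry, we may suppose that $w^*$ is a rotation of a member of $\mathcal X$. By \eqref{eq:peak}, the left side is at least $1-N/n$ and the right side is at most $N/n$. This is impossible for $n>2N$.
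\end{proof}

The case $N=2$ covers circles which have no preferred direction.

\begin{corollary}[Reconstruction up to reflection]
Let $n\ge2$ and $C_2\,n^{2/3}\log^8n\le k\le n$. A word of length $n$ is determined up to rotation and reversal by the multiset of its subsequences of length $k$, each taken up to rotation and reversal.
\end{corollary}

\begin{proof}
Write $\overline x$ for the reversal of $x$. For each cyclic word $u$, the data determine the sum of the multiplicities of $u$ and $\overline u$ in the cyclic $k$-deck of $x$. This sum is the multiplicity of $u$ in the pooled deck of the multiset $\{x,\overline x\}$, so Theorem \ref{thm:main} applies.
\end{proof}

\subsection{A lower bound}

Let $\kappa^\circ(n)$ be the least $k$ such that the cyclic $k$-deck determines every binary cyclic word of length $n$. Padding shows that the cyclic problem contains the linear one.

\begin{proposition}[Comparison with linear words]
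If $n\ge2s+3$, then $\kappa^\circ(n)\ge\kappa(s)$. Consequently, for some constants $c,C>0$ and all large $n$,
\begin{equation}\label{eq:range}
\exp\bigl(c\sqrt{\log n}\bigr)\le\kappa^\circ(n)\le C\,n^{2/3}\log^8n.
\end{equation}
\end{proposition}

\begin{proof}
Let $k<\kappa(s)$, and let $u\ne v$ be binary words of length $s$ with the same $k$-deck. They have the same $j$-deck for every $j\le k$. Hence $x=1u10^{n-s-2}$ and $y=1v10^{n-s-2}$ have the same $k$-deck, and therefore the same cyclic $k$-deck. In each of them, the final block is the unique longest cyclic run of zeros. A rotation taking $x$ to $y$ would have to be trivial, so they are different cyclic words. The bounds \eqref{eq:range} follow from \cite{DS} and Theorem \ref{thm:main}.
\end{proof}

\begin{remark}[Origin of the exponent]
The exponent $2/3$ balances two costs: about $\sqrt{n\ell}$ to recognise a marker of length about $\ell$, and about $n/\ell$ to separate its occurrences around the circle. Every other step costs only powers of $\log n$. We do not know whether $\kappa^\circ(n)\le n^{1/2+o(1)}$, or whether the cyclic and linear thresholds agree up to polylogarithmic factors.
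\end{remark}

\end{document}
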